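\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{parskip}
\usepackage[colorlinks = true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\sminv}{\mathsf{sminv}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\pre}{\mathsf{pre}}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title{Smirnov words and $q$-commuting operators}
\author{Claude}
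\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Iraci, Nadeau and Vanden Wyngaerd expanded $\left.\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l}\right|_{t=0}$ as a sum over segmented Smirnov words. We give a short proof of their theorem that assumes no identity for Theta operators. At $t=0$ these operators are obtained by conjugating with a $q$-exponential of the Macdonald operator $D_0$, and the commutation relations we need follow from the binomial theorem for $q$-commuting variables.
\end{abstract}

\section*{Introduction}

By a theorem of Haiman \cite{Hai}, the symmetric function $\nabla e_n$ describes the diagonal coinvariants of $\mathfrak S_n$ in two sets of commuting variables. D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV} introduced the Theta operators, and conjectured that the functions $\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l}$ play the same role once two sets of anti-commuting variables are added. Discarding one commuting set corresponds to the specialization
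\begin{equation}
    \label{eq:SF}
    \SF(n,k,l) \coloneqq \left.\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l}\right|_{t=0}, \qquad k+l<n.
\end{equation}

The main theorem of Iraci, Nadeau and Vanden Wyngaerd \cite[Theorem~3.1]{INV} says that \eqref{eq:SF} enumerates the segmented Smirnov words of length $n$ with $k$ ascents and $l$ descents, by content and by a statistic $\sminv$. Their proof starts from a formula of D'Adderio and Romero \cite[Theorem~8.2]{DR}, which writes $h_j^\perp\Theta_{e_k}\Theta_{e_l}\Ht_{(b)}$ as two triple sums and rests on the five-term relation of Garsia and Mellit \cite{GM}. They set $t=0$ in this formula, reshape it through a chain of $q$-binomial identities, and match the outcome with a sequence of insertion lemmas.

The same functions have been studied again recently. Interdonato and Iraci \cite{II} proposed a formula for general $t$ in terms of decorated Dyck paths. It was proved by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ} using the Dyck path algebra and the work of D'Adderio, Interdonato, Iraci and Pagaria \cite{DIIP}. Zhu \cite{Zhu} gave an algebraic model for \eqref{eq:SF} when $n-k-l=1$, taking a commutation relation from \cite{DR} as input.

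In this note we prove the theorem of \cite{INV}, stated below as Theorem~\ref{thm:main}, from the definition of the Theta operators and the basic properties (M1)--(M3) of Macdonald polynomials. The five-term relation, the identities of \cite{DR} and the Dyck path algebra are not assumed, and no sum of $q$-binomial coefficients has to be transformed.

The idea is to set $t=0$ at the start. The eigenvalue of the Macdonald operator $D_0$ on $\Ht_\mu$ becomes $q^{\mu_1}$, so the operator $\Pi$ in the definition of $\Theta$ is, up to normalization, a $q$-exponential of $D_0$. Moreover $D_0$ belongs to a family of operators with $D_{j-1}D_j=qD_jD_{j-1}$. This lets us move the substitution $X\mapsto X+x$ past two Theta operators in a few lines. The result is a product of four factors, one for each place where the largest letter can stand in a block: in the interior, at the end, at the beginning, or alone.

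Let us say what is borrowed. The recursion we reach is that of \cite[Theorem~2.3]{INV} in generating function form, and the four kinds of insertion are also due to \cite{INV}. The auxiliary parameter $s$ is taken from \cite[Section~2]{DR}, and Remark~\ref{rem:credit} relates our intermediate identities to \cite{DR,GM,Jing}. What we contribute is their direct derivation at $t=0$, together with the factorization \eqref{eq:factorization}, from which the recursion is read off.

Section~\ref{sec:definitions} defines the words and the statistic, Section~\ref{sec:algebraic} proves the recursion for \eqref{eq:SF}, and Section~\ref{sec:expansion} shows that the words obey it.

\section{Combinatorial definitions}
\label{sec:definitions}

The definitions in this section are those of \cite{INV}.

\begin{definition}
    A word in the positive integers is a \emph{Smirnov word} if adjacent letters are distinct. A \emph{segmented Smirnov word} $w$ is a finite, possibly empty, sequence of nonempty Smirnov words, called its \emph{blocks}. We write $w_1\cdots w_n$ for their concatenation, and display the blocks with bars between them. A position is \emph{initial} if it starts a block. If positions $i$ and $i+1$ lie in the same block, then $i$ is an \emph{ascent} when $w_i<w_{i+1}$ and a \emph{descent} when $w_i>w_{i+1}$.
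\end{definition}

Write $\asc(w)$ and $\des(w)$ for the numbers of ascents and descents, and $x_w=x_{w_1}\cdots x_{w_n}$. Let $\SW(n,k,l)$ consist of the segmented Smirnov words of length $n$ with $\asc(w)=k$ and $\des(w)=l$. These words have $n-k-l$ blocks.

\begin{definition}
    \label{def:sminv}
    The statistic $\sminv(w)$ counts the \emph{sminversions} of $w$. These are the pairs $i<j$ with $w_i>w_j$ that satisfy at least one of the conditions below:
    \begin{enumerate}[(1),nosep]
        \item $j$ is initial;
        \item $w_{j-1}>w_i$;
        \item $i\neq j-1$, $w_{j-1}=w_i$, and $j-1$ is initial;
        \item $i\neq j-1$ and $w_{j-2}>w_{j-1}=w_i$.
    \end{enumerate}
\end{definition}

As in \cite{INV}, it helps to regard the start of a block as an infinite letter. Put $\pre(j)=\infty$ if $j$ is initial, and $\pre(j)=w_{j-1}$ otherwise. Merging (1) with (2) and (3) with (4), a pair $i<j$ with $w_i>w_j$ is a sminversion exactly when
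\begin{equation}
    \label{eq:test}
    \pre(j)>w_i \qquad\text{or}\qquad \bigl(\,\pre(j)=w_i<\pre(j-1)\ \text{ and }\ i\neq j-1\,\bigr).
\end{equation}

\begin{example}
    \label{ex:word}
    The word $w=3|1323|3|312|21$ lies in $\SW(11,3,3)$. Its sminversions are $(1,2)$, the pairs $(i,8)$ for $i=1,3,4,5,6$, the pairs $(i,10)$ for $i=1,3,5,6,7$, and $(4,11)$, $(9,11)$. Thus $\sminv(w)=13$.
\end{example}

\section{Algebraic recursion}
\label{sec:algebraic}

We use plethystic notation, with $\Exp[X]=\sum_{n\geq0}h_n[X]$ and $M=(1-q)(1-t)$. We write $(z;q)_r=\prod_{i=0}^{r-1}(1-zq^i)$, and $\langle\,\cdot\,,\cdot\,\rangle$ is the Hall scalar product. The cells of a partition $\mu$ are the pairs $(i,j)$ with $j\geq 0$ and $0\leq i<\mu_{j+1}$, and $\mu_1=0$ if $\mu$ is empty. Set
\[
    B_\mu=\sum_{(i,j)\in\mu}q^it^j,\qquad T_\mu=\prod_{(i,j)\in\mu}q^it^j,\qquad \Pi_\mu=\prod_{(i,j)\in\mu\setminus\{(0,0)\}}(1-q^it^j).
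\]
The operators $\nabla$ and $\Pi$ multiply the modified Macdonald polynomial $\Ht_\mu$ by $T_\mu$ and $\Pi_\mu$ respectively. For $f$ without constant term, $\Theta_{e_k}f=\Pi\bigl(e_k[X/M]\,\Pi^{-1}f\bigr)$.

Let $\Lambda$ be the ring of symmetric functions over $\Q(q)$. We need the following classical facts; see \cite[Chapter~2]{Hag} and \cite{Mac} for the first two, and \cite[Theorem~1.2]{GHT} for the third.
\begin{enumerate}[(M1)]
    \item The Schur coefficients of $\Ht_\mu$ are polynomials in $q,t$. The specializations $H_\mu\coloneqq\Ht_\mu|_{t=0}$, which are the modified Hall--Littlewood functions, form a basis of $\Lambda$.
    \item For $\mu\vdash n$ we have $\langle\Ht_\mu,h_n\rangle=1$ and $\langle\Ht_\mu,e_n\rangle=T_\mu$. Also $\Ht_{(b)}=(q;q)_b\,h_b[X/(1-q)]$.
    \item The coefficient of $z^0$ in $\Ht_\mu[X+M/z]\Exp[-zX]$ is $(1-MB_\mu)\Ht_\mu$.
\end{enumerate}

Write $H_b=H_{(b)}=\Ht_{(b)}$, with $H_0=1$. Let $\Pi_0$ multiply $H_\mu$ by $(q;q)_{\mu_1-1}$ for nonempty $\mu$, and let $E_u$ be multiplication by $\sum_{k\geq0}u^ke_k[X/(1-q)]$. Define
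\[
    F_0\coloneqq1,\qquad F_b\coloneqq\Pi_0E_uE_v\Pi_0^{-1}H_b\quad(b\geq1).
\]

\begin{lemma}
    \label{lem:specialization}
    Let $b=n-k-l\geq1$. Both $\Theta_{e_k}\Theta_{e_l}\nabla e_b$ and $\Theta_{e_k}\Theta_{e_l}\Ht_{(b)}$ specialize at $t=0$ to the coefficient of $u^kv^l$ in $F_b$.
\end{lemma}

\begin{proof}
    By (M1), the change of basis between the $\Ht_\mu$ and the Schur functions is regular at $t=0$ in both directions. Also $\Pi_\mu|_{t=0}=(q;q)_{\mu_1-1}\neq0$ for nonempty $\mu$. Hence $\nabla$, $\Pi^{\pm1}$ and multiplication by $e_k[X/M]$ are all regular at $t=0$, and we may specialize them one at a time. It remains to see that $\nabla e_b|_{t=0}=H_b$. Since $T_\mu|_{t=0}=0$ unless $\mu$ is a single row, $\nabla e_b|_{t=0}$ is a multiple of $H_b$. By (M2) we have $\langle\nabla f,h_b\rangle=\langle f,e_b\rangle$ for all $f$, so $\langle\nabla e_b,h_b\rangle=1=\langle H_b,h_b\rangle$.
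\end{proof}

The goal of this section is to describe the effect on $F_b$ of one extra variable $x$.

\begin{theorem}
    \label{thm:recursion}
    For every $b\geq0$,
    \begin{equation}
        \label{eq:recursion}
        F_b[X+x]=\sum_{c=0}^{b}\sum_{d\geq0}\ \qbinom{b}{c}x^{b-c}\cdot(-ux;q)_c\,(-vx;q)_c\cdot\frac{(q^c;q)_d}{(q;q)_d}(uvx)^d\cdot F_{c+d}[X].
    \end{equation}
\end{theorem}

We prepare the proof with two tools. The first is the $q$-exponential
\[
    \exp_q(z)\coloneqq\sum_{n\geq0}\frac{z^n}{(q;q)_n}=\Exp\left[\frac{z}{1-q}\right],\qquad\text{which satisfies}\quad\frac{\exp_q(q^rz)}{\exp_q(z)}=(z;q)_r.
\]
If $BA=qAB$, then $(A+B)^n=\sum_k\qbinom{n}{k}A^kB^{n-k}$ by induction on $n$. Dividing by $(q;q)_n$ and summing gives Sch\"utzenberger's identity \cite{Sch}:
\begin{equation}
    \label{eq:schutz}
    BA=qAB\quad\Longrightarrow\quad\exp_q(A+B)=\exp_q(A)\exp_q(B).
\end{equation}
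All our operators are formal power series in $s,u,v,x$ with coefficients in $\operatorname{End}(\Lambda)$, and we only exponentiate series without constant term.

The second tool is the family of operators $D_j$ of \cite{GHT}, taken at $t=0$. They are defined on $\Lambda$ by
\[
    D(z)f=\sum_{j\in\mathbb Z}z^jD_jf\coloneqq f\left[X+\frac{1-q}{z}\right]\Exp[-zX].
\]
Since $MB_\mu|_{t=0}=1-q^{\mu_1}$, property (M3) gives
\begin{equation}
    \label{eq:D0}
    D_0H_\mu=q^{\mu_1}H_\mu.
\end{equation}
Let $\tau$ be the operator $f[X]\mapsto f[X+x]$.

\begin{lemma}
    \label{lem:relations}
    For $j\in\mathbb Z$ and $b\geq0$, the following hold.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item $D_{j-1}D_j=qD_jD_{j-1}$.
        \item $\tau D_j=(D_j-xD_{j-1})\tau$.
        \item $D_jE_u=E_u(D_j+uD_{j+1})$ and $\tau E_u=\exp_q(-ux)^{-1}E_u\tau$.
        \item $\tau H_b=\sum_{c=0}^b\qbinom{b}{c}x^{b-c}H_c$ and $D_1H_b=-H_{b+1}$.
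    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Since $\Exp[-(1-q)y/z]=(1-y/z)/(1-qy/z)$, we have
    \[
        (z-qy)\,D(z)D(y)f=(z-y)\,f\left[X+\frac{1-q}{z}+\frac{1-q}{y}\right]\Exp[-(z+y)X].
    \]
    The right side is antisymmetric in $z$ and $y$, so the coefficient of $z^jy^j$ vanishes.

    (b) We have $\tau D(z)=(1-xz)D(z)\tau$, because $\Exp[-zx]=1-xz$.

    (c) The substitution $X\mapsto X+Y$ multiplies the series defining $E_u$ by $\sum_ku^ke_k[Y/(1-q)]$. For $Y=(1-q)/z$ this factor is $1+u/z$, so $D(z)E_u=(1+u/z)E_uD(z)$. For $Y=x$ it is $\exp_q(-ux)^{-1}$.

    (d) By (M2), $\Omega(y)\coloneqq\Exp[yX/(1-q)]=\sum_by^bH_b/(q;q)_b$. We have $\tau\,\Omega(y)=\exp_q(xy)\,\Omega(y)$. We also have $D(z)\Omega(y)=\Omega(y)\Exp[-zX]\sum_{r\geq0}(y/z)^r$, whose coefficient of $z^1$ is
    \[
        D_1\Omega(y)=\Omega(y)\,\frac{\Exp[-yX]-1}{y}=\frac{\Omega(qy)-\Omega(y)}{y}.
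    \]
    Both claims follow by extracting the coefficient of $y^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
    Let $y$ be a nonconstant monomial in $s,u,v,x$, up to sign. Exponentiate (b) and the first relation in (c), and split the resulting exponentials using (a) and \eqref{eq:schutz}:
    \begin{align}
        \tau\,\exp_q(yD_0) & =\exp_q(yD_0)\,\exp_q(-xyD_{-1})\,\tau, \label{eq:move-tau} \\
        \exp_q(yD_j)\,E_u  & =E_u\,\exp_q(uyD_{j+1})\,\exp_q(yD_j). \label{eq:move-E}
    \end{align}
    Now introduce the commuting operators
    \[
        P\coloneqq\frac{\exp_q(sD_0)}{\exp_q(s)},\qquad K_u\coloneqq\frac{\exp_q(-suxD_0)}{\exp_q(-ux)}.
    \]
    By \eqref{eq:D0} we have $PH_\mu=(s;q)_{\mu_1}H_\mu$. We will use $P$ in place of $\Pi_0$, and put $s=1$ at the end.

    By \eqref{eq:move-tau}, the operator $R\coloneqq P^{-1}\tau P$ equals $\exp_q(-sxD_{-1})\,\tau$. So the second relation in (c), together with \eqref{eq:move-E} for $j=-1$, gives
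    \begin{equation}
        \label{eq:RE}
        RE_u=E_uK_uR.
    \end{equation}
    For $j=0$, equation \eqref{eq:move-E} gives $K_uE_v=E_v\exp_q(-suvxD_1)K_u$. Therefore
    \[
        RE_uE_v=E_uK_uE_vK_vR=E_uE_v\,\exp_q(-suvxD_1)\,K_uK_vR.
    \]
    Conjugating by $P$ and writing $\Phi\coloneqq PE_uE_vP^{-1}$, we obtain
    \begin{equation}
        \label{eq:factorization}
        \tau\,\Phi=\Phi\cdot\bigl(P\exp_q(-suvxD_1)P^{-1}\bigr)\cdot K_u\cdot K_v\cdot\tau.
    \end{equation}

    Apply \eqref{eq:factorization} to $H_b$. The action of $\tau$ is given by (d), and that of $K_u,K_v$ by \eqref{eq:D0}. By (d) again, $P(-D_1)^dP^{-1}H_c=(sq^c;q)_d\,H_{c+d}$. Hence
    \begin{equation}
        \label{eq:deformed}
        \tau\,\Phi H_b=\sum_{c=0}^{b}\sum_{d\geq0}\qbinom{b}{c}x^{b-c}\,\frac{\exp_q(-sq^cux)}{\exp_q(-ux)}\,\frac{\exp_q(-sq^cvx)}{\exp_q(-vx)}\,\frac{(sq^c;q)_d}{(q;q)_d}(suvx)^d\;\Phi H_{c+d}.
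    \end{equation}

    It remains to put $s=1$. The coefficient of $H_\mu$ in $\Phi H_b$ is its coefficient in $E_uE_vH_b$ times $(s;q)_{\mu_1}/(s;q)_b$. If $b\geq1$, only nonempty $\mu$ occur, and this ratio takes the value $(q;q)_{\mu_1-1}/(q;q)_{b-1}$ at $s=1$. If $b=0$, it vanishes at $s=1$ unless $\mu$ is empty. In both cases $\Phi H_b|_{s=1}=F_b$. The coefficient of a fixed monomial in $u,v,x$ on either side of \eqref{eq:deformed} is a finite sum of terms that are rational in $s$ and regular at $s=1$. We may therefore put $s=1$, which gives \eqref{eq:recursion}.
\end{proof}

\begin{remark}
    \label{rem:credit}
    Lemma~\ref{lem:relations}(a) is a case of Jing's relations for Hall--Littlewood vertex operators \cite{Jing}. Equation \eqref{eq:move-tau}, and equation \eqref{eq:move-E} for $j=0$, are the counterparts at $t=0$ of the five-term relation and its dual \cite{GM}. Equation \eqref{eq:RE}, conjugated by $P$, is the case $t=0$ of \cite[Theorem~2.1]{DR}.
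\end{remark}

\section{Combinatorial expansion}
\label{sec:expansion}

We can now state and prove the theorem. By Lemma~\ref{lem:specialization}, it makes no difference whether $\SF(n,k,l)$ is defined with $\nabla e_{n-k-l}$ or with $\Ht_{(n-k-l)}$.

\begin{theorem}[Iraci, Nadeau and Vanden Wyngaerd]
    \label{thm:main}
    For all $n,k,l\geq0$ with $k+l<n$,
    \[
        \left.\Theta_{e_k}\Theta_{e_l}\nabla e_{n-k-l}\right|_{t=0}=\sum_{w\in\SW(n,k,l)}q^{\sminv(w)}x_w.
    \]
\end{theorem}

Fix $m\geq1$, and let $w$ be a segmented Smirnov word with letters in $\{1,\dots,m\}$. Let $w'$ be the segmented Smirnov word whose blocks are the maximal nonempty $m$-free factors of the blocks of $w$, in order. Call a block of $w$ \emph{proper} unless it is the single letter $m$. The \emph{rank} of a block is the number of proper blocks strictly to its right.

\begin{lemma}
    \label{lem:deletion}
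    The difference $\sminv(w)-\sminv(w')$ is the sum, over all occurrences of $m$ in $w$, of the rank of the block containing that occurrence.
\end{lemma}

\begin{proof}
    Consider the pairs $i<j$ with $w_i>w_j$. Suppose first that $w_i<m$, so that both letters survive in $w'$. Passing to $w'$ can only change $\pre$ of a surviving letter from $m$ to $\infty$, which does not affect its comparison with $w_i$. If $\pre(j)=w_i$, then the letter in position $j-1$ survives as well, and stays next to $w_j$. So \eqref{eq:test} holds in $w$ if and only if it holds in $w'$.

    Suppose now that $w_i=m$. Then \eqref{eq:test} says that either $j$ is initial, or $j-1\neq i$ is initial and $w_{j-1}=m$. Equivalently, $w_j$ is the first letter smaller than $m$ in a block strictly to the right of the block of $i$. Each proper block to the right provides exactly one such $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
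    For $b,m\geq0$, let
    \[
        G_b^{(m)}\coloneqq\sum_wq^{\sminv(w)}u^{\asc(w)}v^{\des(w)}x_w,
    \]
    where $w$ ranges over the segmented Smirnov words with $b$ blocks and letters in $\{1,\dots,m\}$. By Lemma~\ref{lem:specialization}, it is enough to prove that $G_b^{(m)}=F_b[x_1+\dots+x_m]$ for all $b$ and $m$, and then to take $b=n-k-l$ and the coefficient of $u^kv^l$. We use induction on $m$. For $m=0$ both sides equal $\delta_{b,0}$.

    Let $m\geq1$ and $x=x_m$. Suppose that $w$ has $b$ blocks, of which $c$ are proper, and that $d$ of its letters $m$ are neither first nor last in their block. Then $w'$ has $c+d$ blocks. Conversely, fix $c$, $d$ and a word $w'$ with $c+d$ blocks and letters smaller than $m$. Each corresponding $w$ arises exactly once from the three steps below. By Lemma~\ref{lem:deletion}, each $m$ placed in a block of rank $r$ multiplies the weight by $xq^r$, times $u$ and $v$ for the ascent and descent it may create.

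    \begin{enumerate}
        \item Replace $d$ bars of $w'$ by $m$. This leaves $c$ proper blocks, of ranks $0,\dots,c-1$, and the choice amounts to the multiset of the ranks of the $d$ new letters. Each creates one ascent and one descent, so this step contributes
              \[
                  (uvx)^d\,h_d(1,q,\dots,q^{c-1})=\frac{(q^c;q)_d}{(q;q)_d}(uvx)^d.
              \]
              For $c=0$ both sides are $\delta_{d,0}$, as they should be.
        \item For each of the $c$ blocks, decide whether to append $m$, which creates an ascent, and whether to prepend $m$, which creates a descent. This contributes
              \[
                  \prod_{r=0}^{c-1}(1+uxq^r)(1+vxq^r)=(-ux;q)_c\,(-vx;q)_c.
              \]
        \item Insert $b-c$ blocks consisting of $m$ alone. Their ranks form an arbitrary multiset of elements of $\{0,\dots,c\}$, and no other rank changes. This contributes
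              \[
                  x^{b-c}\,h_{b-c}(1,q,\dots,q^c)=\qbinom{b}{c}x^{b-c}.
              \]
    \end{enumerate}

    The product of the three contributions is the coefficient of $F_{c+d}[X]$ in the term $(c,d)$ of \eqref{eq:recursion}. Summing over $w'$, $c$ and $d$ thus expresses $G_b^{(m)}$ as the right side of \eqref{eq:recursion}, with $G_{c+d}^{(m-1)}$ in place of $F_{c+d}[X]$. The induction hypothesis and Theorem~\ref{thm:recursion}, applied with $X=x_1+\dots+x_{m-1}$, complete the proof.
\end{proof}

\begin{example}
    For the word of Example~\ref{ex:word} and $m=3$, we have $b=5$, $c=3$, $d=1$, and the three steps are
    \[
        w'=1|2|12|21\ \longrightarrow\ 132|12|21\ \longrightarrow\ 1323|312|21\ \longrightarrow\ 3|1323|3|312|21=w.
    \]
    They contribute $uvxq^2$, then $uxq^2\cdot vxq$, then $xq^3\cdot xq^2$. Since $\sminv(w')=3$, we recover $\sminv(w)=3+10=13$.
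\end{example}

\end{document}
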